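\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{fullpage}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\ovl#1{\overline{#1}}
\def\gp{\mathrm{gp}}
\def\sat{\mathrm{sat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LSp}{S}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\title{Integrality after a log blow-up: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~Kato's theorem that a quasi-compact morphism of fs log schemes becomes integral, \'etale locally on the target, after base change by a single fs log blow-up. Beyond the basic formalism of log schemes, the proof needs only Dickson's lemma and the operation of cutting a face off a polytope.
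\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
This note gives an elementary proof of the following theorem of Fumiharu Kato \cite[1.1]{FK}.

\begin{thm}\label{thm-main}
Suppose that $f\colon X\to Y$ is a quasi-compact morphism between fs log schemes, and that $y$ is a point of $Y$. Then $\ovl{y}$ has an \'etale neighborhood $V\to Y$, with a coherent log ideal $\K\subset\M_V$ whose stalks are non-empty, such that the fs base change $X_{V'}\to V'$ of $f$ to the fs log blow-up $V'=\Bl_{\K}(V)$ is integral.
\end{thm}

Two proofs are described in \cite{FK}. The first goes back to \cite{FK0} and to an idea of T.~Kajiwara. It passes to neat charts in the fppf topology, makes the resulting toric morphisms equidimensional (cf.\ \cite[\S4]{AK}), and resolves the singularities of the base \cite{KKMS}. Flatness, and from it integrality, then follows because toric schemes are Cohen--Macaulay. The second proof starts from the theorem of Illusie, K.~Kato and Nakayama \cite{IKN} that a log blow-up makes $f$ $\mathbb{Q}$-integral, resolves the base, and applies the criterion \cite[I.4.7.5]{Ogus}. Both finish with Nizio\l's theorem \cite[4.11]{Niz} on compositions of log blow-ups. There are also versions that are global on $Y$, due to Abramovich, Temkin and W\l odarczyk \cite[3.6.11]{ATW} for log regular $Y$, and to Hu and Schimpf \cite{HS} for quasi-compact $X$. We do not consider these refinements.

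The proof below uses none of the results just listed; in particular, toric resolution is not assumed. Let us say that a submonoid $F$ of an abelian group {\em decides} a subset $E$ if $E\subset F\cup(-F)$. Given a chart $h\colon Q\to P$ of $f$, with $Q^{\gp}\cong\Z^r$, we argue as follows.
\begin{itemize}
\item[(a)] The pairs $(p,a)\in P\times Q^{\gp}$ with $p+h(a)\in P$ form a finitely generated monoid. Let $E$ consist of the second components of finitely many generators. If $Q\subset F\subset Q^{\gp}$ and $F$ decides $E$, then $F\to P+h(F)$ is integral, as one sees by sorting the generators by sign (Lemma \ref{lem-key}).
\item[(b)] If moreover $F\cong\N^s\oplus\Z^{r-s}$, then $F\to(P+h(F))^{\sat}$ is integral, because taking the negative part of a vector commutes with multiplication by positive integers (Lemma \ref{lem-sat}).
\item[(c)] The vertices of a suitably truncated cube generate an ideal of $Q$ whose fs log blow-up is covered by patches $\Spec\Z[F]$ with $F$ as in (a) and (b) (Proposition \ref{prop-ideal}).
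\end{itemize}
Steps (a) and (b) take a few lines each. They do not require $h$ to be injective or local, or $P^{\gp}$ to be torsion-free, so ordinary \'etale charts suffice.

\begin{rem}\label{rem-credit}
Each of the three statements has a precedent. The closest to (a) is the flattening theorem of Gabber and Ramero \cite[6.6.45]{GR}, in which an inclusion of fine monoids is made flat by adjoining finitely many elements or their inverses. Sorting generators by sign is a device familiar from Graver bases and universal Gr\"obner bases \cite{Gra,Stu}. Step (b) is the part of \cite[I.4.7.5]{Ogus} that we need. Step (c) rests on the subdivision algorithm of De~Concini and Procesi \cite{DP}, in the form given by De~Concini and Gaiffi \cite[\S4]{DG}. We run it on polytopes rather than fans, with a different termination invariant, so that the ideal can be read off directly. What this note contributes is the direct proofs of (a) and (b), and the resulting route to the theorem.
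\end{rem}

Section \ref{sec-int} puts the definition of integrality in a convenient form and proves (b). Section \ref{sec-blowup} treats (c), and Section \ref{sec-proof} proves (a) and the theorem.

\subsection{Notation and conventions}
Monoids are commutative and written additively, and fs means fine and saturated. A homomorphism $Q\to P$ and its extension $Q^{\gp}\to P^{\gp}$ are denoted by the same letter. For an integral monoid $P$ we put $\ovl{P}=P/P^{\times}$ and
\[
P^{\sat}=\{p\in P^{\gp}\mid np\in P\text{ for some }n\geq1\}.
\]
We write $\LSp(P)$ for $\Spec\Z[P]$ with its canonical log structure, so that a chart of $X$ is a strict morphism $X\to\LSp(P)$. Log structures live on the \'etale site, $\ovl{x}$ is a geometric point over $x$, and $\ovl{\M}_X=\M_X/\mathcal{O}_X^{\times}$. Fiber products are taken in the category of fs log schemes.

\section{Integral homomorphisms}\label{sec-int}
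By K.~Kato's criterion \cite[(4.1)]{KK}, a homomorphism $h\colon Q\to P$ of integral monoids is integral exactly when, for every relation $h(a_1)+b_1=h(a_2)+b_2$ with $a_i\in Q$ and $b_i\in P$, there are $c,d\in Q$ and $b\in P$ with
\[
b_1=h(d)+b,\qquad b_2=h(c)+b,\qquad a_1+d=a_2+c.
\]
Putting $p=b_1$ and $a=a_1-a_2$, we obtain the following equivalent form.

\begin{dfn}\label{dfn-int}
A homomorphism $h\colon Q\to P$ of integral monoids is {\em integral} if it satisfies:
\begin{itemize}
\item[(I)] whenever $p\in P$, $a\in Q^{\gp}$ and $p+h(a)\in P$, there are $c,d\in Q$ such that $a=c-d$ and $p-h(d)\in P$.
\end{itemize}
A morphism $f\colon X\to Y$ of fs log schemes is {\em integral} if $\ovl{\M}_{Y,f(\ovl{x})}\to\ovl{\M}_{X,\ovl{x}}$ is integral for every $x\in X$.
\end{dfn}

\begin{lem}\label{lem-sat}
Let $F=\N^s\oplus\Z^{r-s}$. If $h\colon F\to P$ is an integral homomorphism of integral monoids, then so is $F\to P^{\sat}$.
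\end{lem}

\begin{proof}
Suppose that $p$ and $p+h(a)$ lie in $P^{\sat}$, where $a\in\Z^r$. Write $a=a^+-a^-$, where $a^{\pm}\in\N^r\subset F$ has coordinates $\max(0,\pm a_i)$. It is enough to show that $p-h(a^-)\in P^{\sat}$.

Choose $n\geq1$ such that $np$ and $np+h(na)$ lie in $P$. By (I), we have $na=c-d$ with $c,d\in F$ and $np-h(d)\in P$. For $i\leq s$ we have $d_i\geq0$ and $d_i\geq-na_i$, so $d-na^-\in F$. Therefore
\[
n\bigl(p-h(a^-)\bigr)=\bigl(np-h(d)\bigr)+h(d-na^-)\in P.\qedhere
\]
\end{proof}

We use three standard facts about charts; see \cite[\S2]{KK} and \cite[\S II.2]{Ogus}.
\begin{itemize}
\item[(C1)] On an fs log scheme $Y$, each $\ovl{y}$ has an \'etale neighborhood with a chart by $Q=\ovl{\M}_{Y,\ovl{y}}$. As $Q$ is sharp and fs, $Q^{\gp}$ is free of finite rank.
\item[(C2)] Given a morphism $X\to V$ of fs log schemes, a chart of $V$ by an fs monoid $Q$ extends, \'etale locally on $X$, to a chart $Q\to P$ of the morphism with $P$ fs.
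\item[(C3)] If $X\to\LSp(P)$ is a chart with $P$ fs, then $\ovl{\M}_{X,\ovl{x}}$ is the image of $P$ in $P^{\gp}/H^{\gp}$, where $H\subset P$ consists of the elements that are invertible at $\ovl{x}$.
\end{itemize}
The last of these has a well-known consequence.

\begin{lem}\label{lem-chart}
If a morphism of fs log schemes has a chart by an integral homomorphism $h\colon Q\to P$ of fs monoids, then it is integral.
\end{lem}

\begin{proof}
Let $(\ovl{p},\ovl{a})$ satisfy the hypothesis of (I) for the homomorphism of stalks at $\ovl{x}$. By (C3), this pair lifts to $(p,a)\in P\times Q^{\gp}$, and $p+h(a)\in P+H^{\gp}$. After adding an element of $H$ to $p$, which does not change $\ovl{p}$, we have $p+h(a)\in P$. Now apply (I) to $h$, and take the images of $c$ and $d$ in the stalk.
\end{proof}

\section{Log blow-ups}\label{sec-blowup}
We need only the following local description of fs log blow-ups; see \cite[\S III.2.6]{Ogus} or \cite[\S4]{Niz}. Let $V\to\LSp(Q)$ be a chart with $Q$ fs. A finite non-empty subset $T\subset Q$ generates a coherent log ideal $\K\subset\M_V$ with non-empty stalks. For $t\in T$, let $Q_t$ be the saturation of the submonoid of $Q^{\gp}$ generated by $Q$ and $T-t$. Then $\Bl_{\K}(V)$ is covered by the open log subschemes
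\[
V_t=V\times_{\LSp(Q)}\LSp(Q_t)\qquad(t\in T).
\]

Our set $T$ will be the vertex set of a polytope. For a vertex $t$ of a polytope $\Delta$, write $C_t$ for the convex cone spanned by $\Delta-t$.

\begin{lem}[cf.\ \cite{DP}, {\cite[\S4]{DG}}]\label{lem-polytope}
For every finite set $E\subset\Z^r$ there is a non-empty polytope $\Delta\subset\R^r$, with vertices in $\Z^r$, such that each $C_t$ is spanned by a basis of $\Z^r$ and decides $E$.
\end{lem}

\begin{proof}
Consider a non-empty polytope $\Delta$ given by finitely many inequalities $\ell\geq0$, where the defining functions $\ell$ are affine with integer coefficients. Call it {\em smooth} if, at each vertex $t$, the linear parts of the defining functions that vanish at $t$ form a basis $B_t$ of $\Hom(\Z^r,\Z)$. In that case $t\in\Z^r$, and
\[
C_t=\{x\in\R^r\mid u(x)\geq0\text{ for all }u\in B_t\}
\]
is spanned by the dual basis. We start from the unit cube, which is smooth, and modify it by cuts.

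{\em Cutting.} Let $u\neq v$ belong to a common basis $B_t$. The corresponding defining functions are $\ell_u=u-\min_{\Delta}u$ and $\ell_v=v-\min_{\Delta}v$. Dilate $\Delta$ by $2$, by doubling all constant terms. The bases do not change, and every defining function is now even at every vertex. Then add the defining function
\[
\ell=\ell_u+\ell_v-1.
\]
It is negative at the vertices $t$ with $u,v\in B_t$, and positive at all other vertices. Vertices of the second kind exist, since $\ell_u$ is not identically zero on $\Delta$, so the new polytope is non-empty.

A vertex of the new polytope is either an old vertex with $\ell>0$, or the zero of $\ell$ in the interior of an old edge along which $\ell$ changes sign. In the second case, let $t$ be the endpoint with $\ell(t)<0$. The old defining functions that vanish at the new vertex are those that vanish on the whole edge, that is, all but one of those that vanish at $t$. The exception is $\ell_u$ or $\ell_v$, because $\ell$ is not constant on the edge. So the new polytope is smooth, and
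\begin{itemize}
\item[$(*)$] each of its bases either is an old basis not containing both $u$ and $v$, or arises from an old basis containing both by replacing one of the two with $u+v$.
\end{itemize}

{\em Termination.} Fix $e\in E$. Call a pair $(u,v)$ of elements of a common basis {\em bad} if $u(e)>0>v(e)$, and call the positive integer $u(e)-v(e)$ its {\em weight}. All the cones $C_t$ decide $\{e\}$ if and only if there is no bad pair.

Cut along a bad pair $(u,v)$ of maximal weight $w$. By $(*)$, this pair disappears, and any new bad pair consists of $u+v$ and an element $z$ of an old basis containing $u$ and $v$. Note that $v(e)<(u+v)(e)<u(e)$. Hence, if $(u+v,z)$ is bad, then $(u,z)$ was bad and of larger weight; if $(z,u+v)$ is bad, then $(z,v)$ was bad and of larger weight. Thus the cut removes one bad pair of weight $w$ and creates only bad pairs of smaller weight. After finitely many cuts no bad pair remains.

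By $(*)$, each new cone contains an old one. So once all the cones decide $\{e\}$, they continue to do so after further cuts, and we may treat the elements of $E$ one after another.
\end{proof}

\begin{prop}\label{prop-ideal}
Let $Q$ be an fs monoid with $Q^{\gp}=\Z^r$, and let $E\subset Q^{\gp}$ be finite. There is a finite non-empty set $T\subset Q$ such that each $Q_t$ $(t\in T)$ decides $E$ and is isomorphic to $\N^s\oplus\Z^{r-s}$ for some $s$ depending on $t$.
\end{prop}

\begin{proof}
Enlarge $E$ so that it contains a set of generators of $Q$. Take $\Delta$ as in Lemma \ref{lem-polytope}, and let $T$ be its set of vertices. After translating $\Delta$ by an element of $Q$, we may assume that $T\subset Q$.

Fix $t\in T$, and choose coordinates on $Q^{\gp}$ in which $C_t\cap Q^{\gp}=\N^r$. Since $T-t$ spans $C_t$, it lies in $\N^r$, and every element of $\N^r$ has a positive multiple in the monoid generated by $T-t$. Hence $Q_t=(Q+\N^r)^{\sat}$, and this monoid decides $E$.

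Each of the chosen generators of $Q$ lies in $\N^r$ or in $-\N^r$. Adjoining an element of $-\N^r$ to $\N^r$ amounts to inverting the basis vectors that occur in it. So $Q+\N^r\cong\N^s\oplus\Z^{r-s}$, which is already saturated.
\end{proof}

\section{Proof of the theorem}\label{sec-proof}
\begin{lem}\label{lem-key}
For every homomorphism $h\colon Q\to P$ of fine monoids there is a finite set $E\subset Q^{\gp}$ with the following property: if a monoid $F$ with $Q\subset F\subset Q^{\gp}$ decides $E$, then the homomorphism from $F$ to the submonoid $P+h(F)$ of $P^{\gp}$ is integral.
\end{lem}

\begin{proof}
Recall Gordan's lemma: if $\varphi$ is a homomorphism from a finitely generated monoid to an abelian group, then $\varphi^{-1}(0)$ is finitely generated. (One may take the source to be $\N^k$. Then $\varphi^{-1}(0)$ is generated by its minimal non-zero elements, which are finite in number by Dickson's lemma.) Applied to $(p,a,b)\mapsto p+h(a)-b$ on $P\times Q^{\gp}\times P$, it shows that the monoid
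\[
R=\{(p,a)\in P\times Q^{\gp}\mid p+h(a)\in P\}
\]
has a finite set of generators. Let $E$ be the set of their second components.

We check (I). Suppose that $p'$ and $p'+h(a)$ lie in $P+h(F)$, where $a\in F^{\gp}=Q^{\gp}$. Choose $p\in P$ and $u,v\in F$ with $p'=p+h(u)$ and $p'+h(a)\in P+h(v)$. Then $(p,a+u-v)\in R$. Write this element as a sum of generators, and collect the summands whose second component is in $F$. The remaining summands have their second component in $-F$. We obtain
\[
(p,\,a+u-v)=(p_1,c)+(p_2,-d),
\]
where $c,d\in F$ and both terms on the right belong to $R$. Therefore $a=(c+v)-(d+u)$, and
\[
p'-h(d+u)=p_1+\bigl(p_2-h(d)\bigr)\in P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-main}}]
By (C1), choose an affine \'etale neighborhood $V$ of $\ovl{y}$ with a chart $V\to\LSp(Q)$, where $Q$ is fs and $Q^{\gp}\cong\Z^r$. The scheme $X_V$ is quasi-compact. By (C2), it has a finite \'etale covering $\{U_i\}$ such that the chart of $V$ extends to a chart $h_i\colon Q\to P_i$ of $U_i\to V$, with $P_i$ fs.

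Let $E_i\subset Q^{\gp}$ be the set that Lemma \ref{lem-key} attaches to $h_i$, and let $T\subset Q$ be the set that Proposition \ref{prop-ideal} attaches to $\bigcup_iE_i$. Let $\K$ be the log ideal generated by $T$, and put $V'=\Bl_{\K}(V)$.

Since $Q_t^{\gp}=Q^{\gp}$, the pushout of $P_i\leftarrow Q\to Q_t$ in the category of fs monoids is
\[
P_{i,t}=\bigl(P_i+h_i(Q_t)\bigr)^{\sat}\subset P_i^{\gp}.
\]
Hence $X_{V'}$ has a strict \'etale covering by the log schemes
\[
U_i\times_VV_t=U_i\times_{\LSp(Q)}\LSp(Q_t)=U_i\times_{\LSp(P_i)}\LSp(P_{i,t}),
\]
and $Q_t\to P_{i,t}$ is a chart of $U_i\times_VV_t\to V_t$. The homomorphism $Q_t\to P_i+h_i(Q_t)$ is integral by Lemma \ref{lem-key}, so $Q_t\to P_{i,t}$ is integral by Lemma \ref{lem-sat}. By Lemma \ref{lem-chart}, the morphism $X_{V'}\to V'$ is integral.
\end{proof}

We end with a remark, not used above, on the role of the polytope.

\begin{rem}\label{rem-necessity}
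Lemma \ref{lem-polytope} is needed only because of saturation. To decide $E$, it is enough to write each $e\in E$ as $q_e-q'_e$ with $q_e,q'_e\in Q$ and to blow up the product of the ideals $(q_e,q'_e)$.

In the fs category, however, the freeness of the monoids $\ovl{Q_t}$ cannot be dispensed with. Let $Q$ be sharp and fs, let $f\colon\LSp(Q)\to\LSp(Q)$ be induced by multiplication by $2$, and let $T\subset Q$ be any finite non-empty set whose blow-up makes $f$ integral. As $(Q+2Q_t)^{\sat}=Q_t$, the base change of $f$ to $\LSp(Q_t)$ is again induced by multiplication by $2$. So multiplication by $2$ on the stalk $\ovl{Q_t}$ is integral. It is also injective, and hence induces a flat map of monoid algebras \cite[(4.1)]{KK}. In particular the Frobenius of $\mathbb{F}_2[\ovl{Q_t}]$ is flat. By Kunz's theorem \cite{Kunz} this ring is regular, so $\ovl{Q_t}$ is free. Thus every non-empty ideal of $Q$ that works for this $f$ resolves the singularities of $\Spec\Z[Q]$.
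\end{rem}

\end{document}
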